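\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{lmodern}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathrm{Tr}}
\newcommand{\LGT}{\mathrm{LGT}}
\newcommand{\LGTN}{\mathrm{LGT}^{\mathbb N}}
\newcommand{\LGTI}{\mathrm{LGT}^{\infty}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Kc}{\mathrm{K}+\mathrm{cut}}
\newcommand{\Lb}{\mathcal{L}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\vphi}{\varphi}
\newcommand{\Sc}{\mathrm{S}}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\rl}[1]{\textup{(\textsc{#1})}}
\newcommand{\mc}[1]{\textup{(\textsc{mc}$_{#1}$)}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Cut elimination without a measure on formulas]{Cut elimination for transparent truth\\ without a measure on formulas}
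\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolai showed that cut can be eliminated from a sequent calculus with unrestricted truth rules, provided that the truth predicate is never principal in an initial sequent. We give a short proof of this theorem by induction on derivations alone. It uses neither the logical complexity nor the truth complexity of cut formulas, and it has no inversion lemmata. Preservation of truth complexity follows afterwards by a change of language. Counting the steps of the proof bounds the length of the cut-free derivation by a tower of exponentials whose height is linear in the original length. We show that such a tower is necessary, so that the bound in the original statement, whose height is the cut rank, has to be corrected. The arithmetical and infinitary extensions are also covered.
\end{abstract}

\maketitle

\section{Introduction}

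A truth predicate is transparent in a sequent calculus if it obeys the rules
\[
(\T\textsc{l})\ \frac{\Gamma,\vphi\Ra\Delta}{\Gamma,\T\corn{\vphi}\Ra\Delta}
\qquad\qquad
(\T\textsc{r})\ \frac{\Gamma\Ra\vphi,\Delta}{\Gamma\Ra\T\corn{\vphi},\Delta}
\]
for all sentences $\vphi$. These rules obstruct Gentzen's induction, since they turn a cut on an atom into a cut on an arbitrary sentence. Nicolai \cite{Nic20} proved that cut is nevertheless eliminable from the calculus $\LGT$, in which the principal formulas of initial sequents are atoms without $\T$. The restriction goes back to Kreuger \cite{Kre94}, and Schroeder-Heister \cite{SH16} proved cut elimination under it for a propositional logic with definitional reflection.

Nicolai's proof repairs Gentzen's induction by adding a parameter. Each formula occurrence receives a $\T$-complexity, which counts the truth rules among its ancestors. Substitution, weakening, inversion and contraction are shown to respect this measure, and cuts are then reduced by a triple induction on $\T$-complexity, logical complexity and length. An induction on the cut formula is also used in the recent treatment of identity-free propositional logic in \cite{AP26}. One can instead approach identity-free calculi through three-valued models (cf.\ \cite{JS98,NR23}), but a completeness argument does not by itself bound the length of the cut-free derivation.

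The proof below drops the first two parameters. We take a derivation, which may contain cuts, and remove from its end-sequent \emph{any number} of formulas whose duals have cut-free derivations. The induction is on the given derivation, with a side induction on the derivation of one dual. The components of a removed formula join the formulas to be removed, so it does not matter whether they are simpler. This argument, Lemma \ref{lem:red}, is half a page long, and the truth rules are not a separate case in it.

Several ingredients are borrowed. The uniform treatment of the logical rules follows Tait \cite{Tai68} and Buchholz \cite{Buc91}, and keeping principal formulas in the premisses is due to Kleene \cite{Kle52}. Simultaneous cuts on several formulas appear in the proof theory of definitions, for instance in \cite{MM00}, where they are combined with a level assignment and reducibility. Splitting a truth predicate into stages is standard; see \cite{Can90}. The idea of reasoning about the interaction of two proofs rather than about the cut formula underlies Coquand's debates \cite{Coq95} and Aschieri's bounds for them \cite{Asc17}. I am not aware of an earlier use of the induction in Lemma \ref{lem:red}.

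One part of the original statement must be changed. Put $2^x_0=x$ and $2^x_{i+1}=2^{2^x_i}$. The corollary in \cite[\S2]{Nic20} says that a derivation of length $n$, cut rank $m$ and $\T$-complexity $k$ can be made cut-free with $\T$-complexity at most $k$ and length at most $2^n_m$. This length bound is false, already for $m=k=1$, because a cut on any sentence can be disguised as a cut on an atom. We prove the statement with the bound $2^3_{2n+1}$, and show that for fixed $m,k\geq1$ the height of this tower is optimal up to a constant factor.

\subsection*{Plan and structure of the paper}

Section \ref{sec:logic} proves cut elimination for $\LGT$ (Theorem \ref{thm:main}). Eliminability itself needs only Lemmata \ref{lem:trans} and \ref{lem:red}, and Lemma \ref{lem:count} supplies the bound. No earlier cut elimination theorem is used. The remaining sections are independent of one another. Section \ref{sec:lower} gives the lower bound, Section \ref{sec:arith} adds arithmetical axioms, and Section \ref{sec:inf} treats the $\omega$-rule.

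\section{The logic of grounded truth}\label{sec:logic}

Let $\Lb$ be a first-order language with $\neg,\land,\forall,\top,\bot$, and let $\Lb_\T$ extend it by a unary predicate $\T$. Each sentence $\vphi$ of $\Lb_\T$ has a name $\corn{\vphi}$, which is a closed term of $\Lb$, and distinct sentences have distinct names. Free and bound variables come from disjoint alphabets, so substitution is always defined. Sequents $\Gamma\Ra\Delta$ are pairs of finite multisets of formulas.

\begin{dfn}[$\LGT$]
The initial sequents of $\LGT$ are
\[
\Gamma,P\Ra P,\Delta\qquad\quad \Gamma\Ra\top,\Delta\qquad\quad \Gamma,\bot\Ra\Delta,
\]
where $P$ is an atomic formula of $\Lb$. Its rules are $(\T\textsc{l})$, $(\T\textsc{r})$ and
\begin{align*}
&(\neg\textsc{l})\ \frac{\Gamma\Ra\vphi,\Delta}{\Gamma,\neg\vphi\Ra\Delta}
&&(\neg\textsc{r})\ \frac{\Gamma,\vphi\Ra\Delta}{\Gamma\Ra\neg\vphi,\Delta}\\[6pt]
&(\land\textsc{l})\ \frac{\Gamma,\vphi,\psi\Ra\Delta}{\Gamma,\vphi\land\psi\Ra\Delta}
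&&(\land\textsc{r})\ \frac{\Gamma\Ra\vphi,\Delta\qquad\Gamma\Ra\psi,\Delta}{\Gamma\Ra\vphi\land\psi,\Delta}\\[6pt]
&(\forall\textsc{l})\ \frac{\Gamma,\forall x\vphi,\vphi(t)\Ra\Delta}{\Gamma,\forall x\vphi\Ra\Delta}
&&(\forall\textsc{r})\ \frac{\Gamma\Ra\vphi(y),\Delta}{\Gamma\Ra\forall x\vphi,\Delta}\\[6pt]
&\rl{cut}\ \frac{\Gamma\Ra\vphi,\Delta\qquad\Gamma,\vphi\Ra\Delta}{\Gamma\Ra\Delta}
\end{align*}
where $y$ does not occur in the conclusion of $(\forall\textsc{r})$.
\end{dfn}

The \emph{length} of a derivation is its height as a tree, initial sequents having length $0$. A cut on $\vphi$ has \emph{rank} $|\vphi|+1$, where $|\vphi|$ is the nesting depth of logical symbols in $\vphi$. The \emph{immediate ancestors} of a side formula are its copies in the premisses. Those of a principal formula are the active formulas, including the repeated $\forall x\vphi$ in $(\forall\textsc{l})$. The \emph{$\T$-complexity} of an occurrence is $0$ in an initial sequent. Elsewhere it is the maximum of the $\T$-complexities of its immediate ancestors, plus $1$ if it is principal in a truth rule. We write $\LGT\vdash^n_{m,k}\Gamma\Ra\Delta$ if the sequent has a derivation of length $\leq n$ in which all cuts have rank $\leq m$ and all occurrences have $\T$-complexity $\leq k$. Rank and $\T$-complexity are needed to state the theorem, but none of the lemmata mentions them.

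Put $\delta(\T\corn{\vphi})=\vphi$. The lemmata use only the following facts about truth: $\delta$ is a partial function from closed atomic formulas outside $\Lb$ to sentences, and the truth rules lead from $\delta(a)$ to $a$ on either side of a sequent. They therefore hold for any such $\delta$, in any extension of $\Lb$ by new predicates.

\subsection{Uniform notation}

We regard a sequent as a multiset $S$ of \emph{signed formulas}, writing $-\vphi$ for a formula on the left and $+\vphi$ for one on the right. The \emph{dual} $\bar A$ of a signed formula $A$ has the opposite sign. A \emph{literal} is a signed atomic formula of $\Lb$; we do not count $\top,\bot$ as atomic. The \emph{conjunctive} formulas and their \emph{components} are as follows.
\[
\begin{array}{l|l}
\text{formula}&\text{components}\\ \hline
+\top,\ -\bot&\text{none}\\
+\neg\vphi&-\vphi\\
+(\vphi\land\psi)&+\vphi,\ +\psi\\
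+\forall x\vphi&+\vphi(t)\text{ for every term }t\\
+a,\text{ if $\delta(a)$ is defined}&+\delta(a)
\end{array}
\]
The duals of these formulas are \emph{disjunctive}, and have the dual components. Below, $\Sigma,\Theta,\Pi,\Lambda$ are finite \emph{sets} of signed formulas, and commas denote unions.

\begin{dfn}[$\K$]
The calculus $\K$ infers $\Sigma$ by the following rules:
\begin{itemize}
\item[\rl{ax}] from no premisses, if $\Sigma$ contains a literal and its dual;
\item[$(\bigwedge)$] from $\Sigma,B$ for all components $B$ of a conjunctive $A\in\Sigma$;
\item[$(\bigvee)$] from $\Sigma,B$ for one component $B$ of a disjunctive $A\in\Sigma$.
\end{itemize}
The calculus $\Kc$ also infers $\Sigma$ from $\Sigma,B$ and $\Sigma,\bar B$. The two literals in \rl{ax} and the formula $A$ are \emph{principal}, and the formulas added in the premisses are \emph{minor}. A derivation has height $\leq h$ if the derivations of its premisses all have height $<h$. We write $\vdash\Sigma$ for derivability in $\K$, without cut.
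\end{dfn}

There are no eigenvariables, so adding the same formulas to every node of a derivation gives a derivation of the same height. We use this \emph{weakening} tacitly. Since $(\bigwedge)$ takes all components and $(\bigvee)$ takes one, we have:
\begin{itemize}
\item[$(\dagger)$] If $A$ is not a literal, and $A$ and $\bar A$ are principal in inferences $I$ and $J$, then some minor formula of $J$ is dual to a minor formula of $I$.
\end{itemize}

\begin{lemma}[Translation]\label{lem:trans}
Let $S$ be a sequent and $\Sigma$ the set of its members.
\begin{enumerate}
\item If $S$ has an $\LGT$-derivation of length $\leq n$, then $\Sigma$ has a derivation of height $\leq 2n$ in $\Kc$.
\item If $\Sigma$ has a $\K$-derivation of height $\leq h$, then $S$ has a cut-free $\LGT$-derivation of length $\leq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $n$, for all substitution instances of $S$ at once. After weakening, $(\land\textsc{l})$ becomes two inferences of $\Kc$, and every other rule or initial sequent becomes one. For $(\forall\textsc{r})$, use the instances of the premiss that send the eigenvariable to each term in turn.

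(ii) Call $A$ \emph{spent} in $\Sigma$ if it is conjunctive and has some component in $\Sigma$, or if it is disjunctive, not of the form $-\forall x\vphi$, and has all its components in $\Sigma$. We prove the claim by induction on $h$, assuming only that \emph{every member of $\Sigma$ occurs in $S$ or is spent in $\Sigma$}.

Literals are never spent, so if the last inference is \rl{ax}, then $S$ is initial. Otherwise let $A$ be its principal formula. If $A$ is spent, one of the premisses is $\Sigma$ itself, and the induction hypothesis applies. If not, $A$ occurs in $S$. Apply the $\LGT$-rule for $A$ backwards to $S$, with a fresh variable for $(\forall\textsc{r})$ and with the term of the $\K$-inference for $(\forall\textsc{l})$; if $A$ is $+\top$ or $-\bot$, then $S$ is already initial. Let $S'$ be a resulting premiss and $\Lambda$ the set of its active formulas. Then $\Sigma,\Lambda$ includes a premiss of the $\K$-inference, so it is derivable with height $<h$. Moreover, $A$ is spent in $\Sigma,\Lambda$ or still occurs in $S'$. Hence the induction hypothesis applies to $\Sigma,\Lambda$ and $S'$.
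\end{proof}

\subsection{Reduction}

\begin{lemma}[Reduction]\label{lem:red}
If $\Sigma,\Theta$ is derivable in $\Kc$, and $\vdash\Sigma,\bar A$ for every $A\in\Theta$, then $\vdash\Sigma$.
\end{lemma}

\begin{proof}
We use induction on the height of the derivation of $\Sigma,\Theta$, for all $\Sigma$ and $\Theta$ at once. Let $I$ be its last inference, and let $B$ be any minor formula of $I$. In the premiss $\Sigma,\Theta,B$ we may count $B$ with $\Sigma$ or with $\Theta$. So the induction hypothesis gives both
\begin{gather}
\vdash\Sigma,B,\label{eq:keep}\\
\text{if $\Pi\supseteq\Sigma$ and $\vdash\Pi,\bar B$, then $\vdash\Pi$.}\label{eq:drop}
\end{gather}
If $I$ is a cut on $B$, apply \eqref{eq:keep} to $\bar B$ and then \eqref{eq:drop} to $B$.

Otherwise let $A$ be a principal formula of $I$. Then
\begin{equation}\label{eq:A}
\vdash\Sigma,A.
\end{equation}
Indeed, if $I$ is $(\bigwedge)$ or $(\bigvee)$, we repeat it on the sets \eqref{eq:keep}. If $I$ is \rl{ax}, then $\bar A$ lies in $\Sigma$ or in $\Theta$, so $\Sigma,A$ is an axiom or one of the assumptions of the lemma.

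If $A\in\Sigma$, we are done. If not, then $A\in\Theta$, so $\vdash\Sigma,\bar A$, and it suffices to show:
\begin{equation}\label{eq:side}
\text{if $\Pi\supseteq\Sigma$ and $\vdash\Pi,\bar A$, then $\vdash\Pi$.}
\end{equation}
We use a side induction on the derivation of $\Pi,\bar A$. Let $J$ be its last inference. The side induction hypothesis gives $\vdash\Pi,C$ for every minor formula $C$ of $J$.
\begin{itemize}
\item If $\bar A$ is not principal in $J$, repeat $J$.
\item If $\bar A$ is principal and a literal, then $A\in\Pi$, and \eqref{eq:A} gives $\vdash\Pi$.
\item If $\bar A$ is principal and not a literal, then by $(\dagger)$ some such $C$ is $\bar B$ for a minor formula $B$ of $I$, and \eqref{eq:drop} gives $\vdash\Pi$.\qedhere
\end{itemize}
\end{proof}

Taking $\Theta=\emptyset$ and using Lemma \ref{lem:trans}, we see that cut is eliminable in $\LGT$.

\begin{remark}
The restriction on initial sequents enters through $(\dagger)$. If a truth ascription could be principal in \rl{ax} while its dual was principal in a truth rule, there would be no minor formulas to match.
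\end{remark}

\subsection{Length and $\T$-complexity}

To obtain a bound, we record each appeal to the main induction hypothesis as an inference, and remove these inferences in rounds. Let $\K_r$ be $\K$ with the additional rule
\[
\mc{r}\quad\frac{\Sigma,\bar A\quad\text{for all }A\in\Theta}{\Sigma}\qquad
\text{if $\Sigma,\Theta$ has a derivation of height $<r$ in $\Kc$.}
\]
Weakening still holds, and $\K_0$ is $\K$. We write $\K_r\vdash^h\Sigma$ for derivability with height $\leq h$.

\begin{lemma}[Counting]\label{lem:count}\hfill
\begin{enumerate}
\item If $\Sigma,\Theta$ has a derivation of height $\leq r$ in $\Kc$, and $\K_r\vdash^h\Sigma,\bar A$ for every $A\in\Theta$, then $\K_r\vdash^{2h+3}\Sigma$.
\item If $\K_{r+1}\vdash^h\Sigma$, then $\K_r\vdash^{f(h)}\Sigma$, where $f(h)=2^{h+3}-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Follow the proof of Lemma \ref{lem:red} in $\K_r$, using \mc{r} in place of the main induction hypothesis. Then \eqref{eq:keep} holds with height $h+1$, and \eqref{eq:drop} leads from any height $g\geq h$ to $g+1$. So height $h+2$ suffices for the case of cut and for \eqref{eq:A}.

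We check that \eqref{eq:side} leads from height $g$ to $g+h+3$; putting $g=h$ then finishes the proof. Of the three cases, the second needs height $h+2$, and the others add one inference to derivations of height $<g+h+3$. There is one new case, in which $J$ is \mc{r}. Its premisses are $\Pi,\bar A,\bar C$ for $C$ in some set $\Theta'$, where $\Pi,\bar A,\Theta'$ has a derivation of height $<r$ in $\Kc$. By the side induction hypothesis, each $\Pi,\bar C$ is derivable with height $<g+h+3$. By \eqref{eq:A}, so is $\Pi,A$. Thus $\Pi$ follows by \mc{r} for the set $\Theta'\cup\{\bar A\}$.

(ii) Use induction on $h$, replacing each \mc{r+1} by (i) and repeating the other inferences. The heights fit because $f(0)\geq3$ and $f(h+1)=2f(h)+3$.
\end{proof}

\begin{theorem}[Cut elimination]\label{thm:main}
If $\LGT\vdash^n_{m,k}\Gamma\Ra\Delta$, then
\[
\LGT\vdash^{\ell}_{0,k}\Gamma\Ra\Delta\qquad\text{for }\ell=2^3_{2n+1}.
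\]
Moreover, no occurrence in $\Gamma\Ra\Delta$ has greater $\T$-complexity in the cut-free derivation than in the given one.
\end{theorem}

\begin{proof}
Let $\Sigma$ be the set of signed formulas of the sequent. By Lemma \ref{lem:trans}(i), a single \mc{2n+1} with $\Theta=\emptyset$ gives $\K_{2n+1}\vdash^0\Sigma$. Apply Lemma \ref{lem:count}(ii) $2n+1$ times. Since $f(h)+3=2^{h+3}$, we get $\K_0\vdash^{\ell}\Sigma$. Lemma \ref{lem:trans}(ii) now gives a cut-free derivation of length $\leq\ell$.

To control $\T$-complexity, we apply what we have just proved with another $\delta$. Take predicates $\T_0,\T_1,\ldots$, and let $\vphi^j$ result from $\vphi$ by replacing the predicate $\T$ with $\T_j$, leaving all terms unchanged. Let $\LGT^*$ be the calculus given by
\[
\delta(\T_{j+1}\corn{\vphi})=\vphi^j.
\]
In the given derivation, assign to each occurrence in the end-sequent its $\T$-complexity as an \emph{index}, and assign $k$ to the cut formulas. Pass the indices up to immediate ancestors, subtracting $1$ above the principal formula of a truth rule. The index of an occurrence is always at least its $\T$-complexity, so it is never negative. Replace each $\vphi$ of index $j$ by $\vphi^j$. Atoms of $\Lb$ are unchanged, so the result is an $\LGT^*$-derivation of the same length.

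Eliminate its cuts. In the new derivation the indices of the end-sequent can again be passed upwards, so every occurrence is some $\vphi^j$ with index $j\leq k$. Erasing the subscripts of the $\T_j$ gives a cut-free $\LGT$-derivation of length $\leq\ell$. By induction from the leaves, the $\T$-complexity of each occurrence in it is at most its index.
\end{proof}

\section{The length of cut-free derivations}\label{sec:lower}

We now show that the height of the tower must grow with $n$. The example is Orevkov's \cite{Ore82} (see also \cite{Sta79} and \cite[\S6.11]{TS00}), with the cut formulas placed inside truth ascriptions. Suppose that $\Lb$ contains a constant $0$, a unary function symbol $\Sc$ and a ternary predicate $R$. Read $R(y,x,z)$ as $y+2^x=z$, and define $\to$ and $\exists$ as usual.

\begin{prop}\label{prop:lower}
There are a constant $c$ and sequents $S_N$ of $\Lb$, for $N\geq1$, such that $\LGT\vdash^{cN}_{1,1}S_N$, while every cut-free derivation of $S_N$ has length at least $2^0_{N-1}$.
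\end{prop}

\begin{proof}
Let $S_N$ be $H_1,H_2,G_N\Ra$, where
\begin{align*}
H_1&:=\forall y\,R(y,0,\Sc y),\\
H_2&:=\forall x\forall y\forall z\forall w\,\big(R(y,x,z)\land R(z,x,w)\to R(y,\Sc x,w)\big),\\
G_N&:=\forall z_1\ldots\forall z_N\,\neg\big(R(0,0,z_1)\land R(0,z_1,z_2)\land\dots\land R(0,z_{N-1},z_N)\big).
\end{align*}

\emph{The short derivation.} Put $F_0(x):=\top$ and
\[
F_{i+1}(x):=\forall y\big(F_i(y)\to\exists z(F_i(z)\land R(y,x,z))\big).
\]
These are formulas of $\Lb$ of depth $O(i)$. So for $i\leq N$ the sequents $F_i(t)\Ra F_i(t)$ have cut-free derivations of length $O(N)$.

The same holds for $H_1,H_2\Ra F_i(0)$. This is clear for $i\leq1$. For $F_{i+2}(0)$, assume $F_{i+1}(y)$ and take $\Sc y$ as the witness. Then $R(y,0,\Sc y)$ holds by $H_1$, and $F_{i+1}(\Sc y)$ follows by using $F_{i+1}(y)$ twice and $H_2$ once. This is a cut-free derivation of fixed length from identity sequents for $F_i$.

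The sequent $F_0(0),\ldots,F_N(0),G_N\Ra$ also has a cut-free derivation of length $O(N)$. Start with $z_0=0$. For each $j<N$, use $F_{N-j}(z_j)$ and $F_{N-j-1}(0)$ to obtain an eigenvariable $z_{j+1}$ with $F_{N-j-1}(z_{j+1})$ and $R(0,z_j,z_{j+1})$. Finally instantiate $G_N$.

Now apply the truth rules to the sentences $F_i(0)$ in these sequents, and cut on the $N+1$ atoms $\T\corn{F_i(0)}$, adding side formulas as needed. This derives $S_N$ with length $O(N)$, cut rank $1$ and $\T$-complexity $1$.

\emph{The lower bound.} A cut-free derivation of $S_N$ of length $\ell$ uses only $(\forall\textsc{l})$ and propositional rules. Let $E$ be the set of quantifier-free instances of $H_1,H_2,G_N$ introduced in it by $(\forall\textsc{l})$. Then $|E|\leq2^\ell$. Also, $E$ is propositionally unsatisfiable: a valuation satisfying $E$ would determine a branch on which all quantifier-free formulas are true on the left and false on the right, and such a branch cannot reach an initial sequent.

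Let $V$ be the least set of atoms that contains the instances of $H_1$ in $E$ and is closed under the instances of $H_2$ in $E$. By induction, each member of $V$ has the form $R(t,\Sc^a0,\Sc^{2^a}t)$, where $R(\Sc^jt,0,\Sc^{j+1}t)\in E$ for all $j<2^a$. The valuation making exactly $V$ true must falsify an instance of $G_N$, whose conjuncts therefore all lie in $V$. The last conjunct has $a=2^0_{N-1}$. Hence $2^\ell\geq|E|\geq2^a$, and so $\ell\geq2^0_{N-1}$.
\end{proof}

For fixed $m$ and large $N$ we have $2^{cN}_m<2^0_{N-1}$. Thus the bound $2^n_m$ fails for all $m,k\geq1$, and a correct tower must have height at least linear in $n$. The step in \cite{Nic20} that loses the bound replaces a cut on $\T\corn{\psi}$ by a cut on $\psi$, whose rank may exceed $m$. If $k=0$, no truth rule occurs and the difficulty does not arise.

\section{Adding arithmetical axioms}\label{sec:arith}

Let $\Lb$ be the language with $=,0,\Sc,+,\times$, without $\top$ and $\bot$, and let names be numerals of G\"odel numbers. The system $\LGTN$ adds to $\LGT$ the \emph{base rules} below, which express identity and Robinson's arithmetic in the manner of \cite{NvP11}. The principal atoms of a base rule stand on the left and are repeated in its premisses, and each premiss adds one atom on the left.\footnote{We read the variables in the rules of \cite[\S3]{Nic20} as standing for terms, and orient the second premiss of the eigenvariable rule as in the corresponding axiom of Robinson's arithmetic.}
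\[
\begin{array}{l|l}
\text{principal atoms}&\text{added atom}\\ \hline
\text{none}&t=t\\
s=t,\ P(t)&P(s)\\
\Sc t=0&\text{(no premiss)}\\
\Sc s=\Sc t&s=t\\
\text{none}&t=0\text{ in one premiss, }t=\Sc y\text{ in the other}\\
\text{none}&\text{an instance of a recursion equation for $+$ or $\times$}
\end{array}
\]
Here $P$ is an atom of $\Lb$, and $y$ occurs neither in $t$ nor in the conclusion.

\begin{prop}
Theorem \ref{thm:main} holds for $\LGTN$, with $\ell=3\cdot3^2_{2n+1}$, where $3^x_i$ is the corresponding tower with base $3$.
\end{prop}

\begin{proof}
Add the base rules to $\K$. The eigenvariable rule is given the minor formulas $-(t=0)$ and $-(t=\Sc s)$ for all terms $s$. Lemma \ref{lem:trans}(i) is proved as before.

In Lemma \ref{lem:trans}(ii), the principal literals of a base inference are not spent. So they occur in $S$, and we apply the same rule to $S$, with a fresh eigenvariable if one is needed. If $s=t$ and $P(t)$ coincide, $S$ may contain only one copy. In that case we first add $t=t$ by the first rule, and then another $s=t$ by the second. The length thus grows by a factor of at most $3$.

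Next, for atoms $P$ of $\Lb$,
\begin{equation}\label{eq:atom}
\text{if $\K_r\vdash^g\Pi,+P$ and $\K_r\vdash^{g'}\Pi,-P$, then $\K_r\vdash^{g+g'+1}\Pi$.}
\end{equation}
This follows by induction on $g$. The literal $+P$ can be principal only in \rl{ax}; then $-P\in\Pi$, and the second derivation suffices. An \mc{r} is handled as in Lemma \ref{lem:count}(i), with $\Pi,-P$ in the role of \eqref{eq:A}. All other inferences are repeated.

Now Lemma \ref{lem:count}(i) holds with $3h+4$ in place of $2h+3$. Suppose that $I$ is \rl{ax} or a base inference, and let $\Lambda$ be its set of principal literals. Repeating $I$ on the sets \eqref{eq:keep} gives $\Sigma,\Lambda$ with height $h+2$. At most two members of $\Lambda$ lie outside $\Sigma$. They lie in $\Theta$, so \eqref{eq:atom} removes each of them at a cost of $h+1$. In the remaining cases $I$ is a cut or $A$ is not a literal. Then $\bar A$ is principal in no base inference, and the proof is unchanged.

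Lemma \ref{lem:count}(ii) follows with $f(h)=3^{h+2}-2$. The proof of Theorem \ref{thm:main} then applies, since indices do not affect the base rules.
\end{proof}

A cut-free derivation of a sequent of $\Lb$ does not contain $\T$. So $\LGTN$ is conservative over its arithmetical part.

\section{The $\omega$-rule and fixed points}\label{sec:inf}

The system $\LGTI$ is formulated for sentences, in the language of arithmetic with symbols for the primitive recursive functions. True equations on the right and false equations on the left replace $\top$ and $\bot$ in initial sequents. The truth rules are given by $\delta(\T t)=\vphi$ whenever the value of $t$ is the G\"odel number of $\vphi$. The rule $(\forall\textsc{r})$ is replaced by the $\omega$-rule, with one premiss for each closed term. Lengths and $\T$-complexities are ordinals, defined with suprema in place of maxima.

Every atom of the base language is now decided, and this allows a shortcut through Kripke's least fixed point \cite{Kri75}. The argument is that of the fixed-point lemmata in \cite[\S4]{Nic20}, except that we allow cuts in the soundness half and count only truth rules in the stages.

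\begin{prop}
If a sequent has an $\LGTI$-derivation of $\T$-complexity $\leq\beta$, then it has a cut-free one of $\T$-complexity $\leq\beta$, in which no occurrence in the end-sequent has greater $\T$-complexity than before.
\end{prop}

\begin{proof}
In the table of components, let $t$ range over closed terms, and let $+(s=t)$ for true equations and $-(s=t)$ for false ones take the place of $+\top$ and $-\bot$. Define inductively when a signed sentence \emph{holds at} an ordinal $\gamma$:
\begin{itemize}
\item $\pm\T t$ holds at $\gamma$ if $\pm\delta(\T t)$ is defined and holds at some $\gamma'<\gamma$;
\item any other conjunctive sentence holds at $\gamma$ if all its components do, and any other disjunctive sentence if one of its components does.
\end{itemize}
This relation is monotone in $\gamma$. By induction on its generation, $A$ and $\bar A$ never both hold, at any ordinals.

First, in every derivation some occurrence in the end-sequent holds at its own $\T$-complexity. Every initial sequent contains a true equation on the right or a false one on the left. At an inference, choose such an occurrence in each premiss. If one of them is a side formula, or the repeated formula of $(\forall\textsc{l})$, use monotonicity. Otherwise they are all active. This is impossible for a cut, and for the other rules it makes the principal formula hold at its $\T$-complexity.

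Second, if $A$ holds at $\gamma$, then every sequent $S,A$ has a cut-free derivation in which $A$ has $\T$-complexity $\leq\gamma$ and the members of $S$ have $\T$-complexity $0$. This follows by induction on the generation of the relation. Apply the rule for $A$, counting the unused conjunct of $(\land\textsc{l})$ and the repeated formula of $(\forall\textsc{l})$ with $S$.

Together the two claims prove the proposition, because in a cut-free derivation the greatest $\T$-complexity is attained in the end-sequent.
\end{proof}

\section{Conclusion}

Cut elimination for $\LGT$ does not require any sense in which a sentence is simpler than the ascription of truth to it. It rests on $(\dagger)$, which says that the rules for dual formulas match, and the restriction on initial sequents is what makes $(\dagger)$ true. The derivation itself supplies the induction. This is also reflected in the bounds: once truth rules are present, the height of the tower is governed by the length of the derivation and cannot be bounded in terms of its cut rank and $\T$-complexity.

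\begin{thebibliography}{NvP11}

\bibitem[AP26]{AP26} N. Abou El Wafa and A. Platzer. Subreflexive logic: completeness without identity. arXiv:2607.24623, 2026.

\bibitem[Asc17]{Asc17} F. Aschieri. Game semantics and the geometry of backtracking: a new complexity analysis of interaction. \emph{Journal of Symbolic Logic} 82, 2017. arXiv:1511.06260.

\bibitem[Buc91]{Buc91} W. Buchholz. Notation systems for infinitary derivations. \emph{Archive for Mathematical Logic} 30, 1991.

\bibitem[Can90]{Can90} A. Cantini. A theory of formal truth arithmetically equivalent to $\mathrm{ID}_1$. \emph{Journal of Symbolic Logic} 55, 1990.

\bibitem[Coq95]{Coq95} T. Coquand. A semantics of evidence for classical arithmetic. \emph{Journal of Symbolic Logic} 60, 1995.

\bibitem[JS98]{JS98} G. J\"ager and R. F. St\"ark. A proof-theoretic framework for logic programming. In S. Buss, editor, \emph{Handbook of Proof Theory}. Elsevier, 1998.

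\bibitem[Kle52]{Kle52} S. C. Kleene. \emph{Introduction to Metamathematics}. North-Holland, 1952.

\bibitem[Kre94]{Kre94} P. Kreuger. Axioms in definitional calculi. In R. Dyckhoff, editor, \emph{Extensions of Logic Programming}. Springer, 1994.

\bibitem[Kri75]{Kri75} S. Kripke. Outline of a theory of truth. \emph{Journal of Philosophy} 72, 1975.

\bibitem[MM00]{MM00} R. McDowell and D. Miller. Cut-elimination for a logic with definitions and induction. \emph{Theoretical Computer Science} 232, 2000.

\bibitem[NvP11]{NvP11} S. Negri and J. von Plato. \emph{Proof Analysis}. Cambridge University Press, 2011.

\bibitem[Nic20]{Nic20} C. Nicolai. Cut elimination for systems of transparent truth with restricted initial sequents. arXiv:2006.07940, 2020. All references are to this preprint.

\bibitem[NR23]{NR23} C. Nicolai and L. Rossi. Systems for non-reflexive consequence. \emph{Studia Logica} 111, 2023.

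\bibitem[Ore82]{Ore82} V. P. Orevkov. Lower bounds for increasing complexity of derivations after cut elimination. \emph{Journal of Soviet Mathematics} 20, 1982.

\bibitem[SH16]{SH16} P. Schroeder-Heister. Restricting initial sequents: the trade-offs between identity, contraction and cut. In R. Kahle, T. Strahm and T. Studer, editors, \emph{Advances in Proof Theory}, pages 339--351. Birkh\"auser, 2016.

\bibitem[Sta79]{Sta79} R. Statman. Lower bounds on Herbrand's theorem. \emph{Proceedings of the American Mathematical Society} 75, 1979.

\bibitem[Tai68]{Tai68} W. W. Tait. Normal derivability in classical logic. In J. Barwise, editor, \emph{The Syntax and Semantics of Infinitary Languages}. Springer, 1968.

\bibitem[TS00]{TS00} A. S. Troelstra and H. Schwichtenberg. \emph{Basic Proof Theory}. Second edition, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
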